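\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\fa{\mathfrak{a}}
\def\fA{\mathfrak{A}}
\def\BH{\mathbf{H}}
\def\U{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\SM{\mathsf{M}}
\def\Alg{\mathrm{Alg}}
\def\Hom{\mathrm{Hom}}
\def\Res{\operatorname{Res}}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\hf{\tfrac12}

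\begin{document}

\title[Cycles behind Ramanujan-type series]{Algebraic cycles behind Ramanujan-type series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C30, 14C25, 33C20}

\begin{abstract}
We construct algebraic cycles which (i) verify the Hodge Conjecture for twenty of the twenty-one hypergeometric Hodge structures attached to the rational Ramanujan-type series for $1/\pi^2$, $1/\pi^3$ and $1/\pi^4$ listed by Cohen and Guillera, including those behind every upside-down identity in that list, and (ii) furnish algebraic Hodge points in hypergeometric variations of unbounded rank. The cycles come from the $27$ lines, from reflection groups of rank three, and from lines on octic double solids.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Ramanujan published his seventeen series for $1/\pi$ in 1914, ten years before Lefschetz's theorem on $(1,1)$-classes. In hindsight the two belong together. Each series is a combination of periods of a pencil of $K3$ surfaces, evaluated at a fiber with an extra Hodge class, and by Lefschetz that class is carried by a curve.

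Since 2002, Guillera and others have found similar series for higher powers of $\pi$, such as the experimentally discovered \cite{Gu1}
\begin{equation}\label{eq1.1}
\sum_{n\geq0}\frac{(6n)!}{n!^6}\cdot\frac{5418n^2+693n+29}{(-2880^3)^n}\overset{?}{=}\frac{128\sqrt5}{\pi^2}.
\end{equation}
Their general shape is $\sum_nP(n)z_0^n\prod_{j=1}^{2q+1}[\fa_j]_n/n!=\sqrt{k}/\pi^q$, where $[a]_n$ is the Pochhammer symbol and $\deg P=q$. When $|z_0|>1$ one turns the summand upside down and obtains a series for $\zeta(q+1)$. The survey \cite{CG} records twenty-one examples with $q\geq2$ and $z_0\in\QQ$. We keep its numbering and its shorthand, in which $2^3\cdot4$ stands for $\fa=(\frac12,\frac12,\frac12,\frac14,\frac34)$.
\begin{equation}\label{list}
{\small\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c||c|c|c||c|c|c}
\#&\fa&z_0&\#&\fa&z_0&\#&\fa&z_0\\\hline
1&2^5&-1/4&8&2\cdot3\cdot6&3^6/5^6&15&2^5&-2^{10}\\
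2&2^5&-1/2^{10}&9&2\cdot4\cdot6&-1/2^{10}&16&2^3\cdot3&-27\\
3&2^3\cdot3&27/64&10&2\cdot8&1/7^4&17&2\cdot5&-5^5/2^8\\
4&2^3\cdot4&1/16&11&2^7&1/64&18&2\cdot3\cdot4&-27/16\\
5&2\cdot3\cdot4&-1/48&12&2^5\cdot3\cdot4&-27/256&19&2^7&64\\
6&2\cdot3\cdot6&-3^6/2^{12}&13&2^7\cdot4&1/2^{12}&20&2^5\cdot3&27/4\\
7&2\cdot3\cdot6&-1/80^3&14&2^5&-4&21&2^5\cdot5&-5^5/2^{10}
\end{array}}
\end{equation}
Attached to $\fa$ is the hypergeometric variation of Hodge structure (VHS) $\BH_{\fa}$ over $\U:=\PP^1\setminus\{0,1,\infty\}$ with all lower indices $1$. It has weight $2q$ and Hodge numbers $(1,\ldots,1)$, and it is a summand of the middle cohomology of a family of smooth projective $2q$-folds $X_z$, described in \S\ref{S2}.

Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ} observed numerically that, for $q=2$, the $L$-function of $\BH_{\fa}|_{z_0}$ splits off a Dirichlet factor. Kerr \cite[Thm.~4.11]{Ke} traced the upside-down identities to Borel regulators, on the assumption that $\BH_{\fa}|_{z_0}$ contains the class of an algebraic cycle. For $q\geq2$ Lefschetz's theorem is silent, and this leaves three questions.\vspace{2mm}

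\textbf{Q1}: Do these cycles exist?\vspace{2mm}

\textbf{Q2}: Many of the series have been summed by the Wilf--Zeilberger (WZ) method \cite{WZ,AZ,Gu2,Au}. Does a telescoping certificate have any geometric content?\vspace{2mm}

\textbf{Q3}: Where do arguments like $-1/80^3$, $3^6/5^6$ and $1/7^4$ come from?\vspace{2mm}

\noindent Our answer to Q1 is the following.

\begin{thm}\label{main}
Let $(\fa,z_0)$ be any entry of \eqref{list} other than \textup{\#9}. Then the space of Hodge classes in $\BH_{\fa}(q)|_{z_0}\subset H^{2q}(X_{z_0},\QQ(q))$ has dimension one. It is spanned by the class of a codimension-$q$ algebraic cycle, defined over a field of degree at most $2$.
\end{thm}

In particular each of these twenty $L$-functions has a factor $L(\chi,s-q)$ with $\chi^2=1$. The theorem covers all eight upside-down identities (\#14--21), among them the series for $\zeta(3)$ and $\zeta(5)$ which prompted \cite{Ke}. We have not found a cycle for \#9. Nor do we evaluate any series, or treat the second hypothesis of \cite[Thm.~4.11]{Ke}, which concerns a higher Chow cycle on the total space.

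Sixteen entries follow from a general answer to Q2 for Dougall's summations (Theorem \ref{WZ}): the WZ certificate is the class of an excess-dimensional fiber of a monomial map. This also yields infinitely many further algebraic Hodge points (Corollary \ref{inf}). The remaining four entries are answers to Q3. For instance, the surface behind \eqref{eq1.1} is the projective plane of the icosahedral group.

The closest earlier work we know of is as follows. Terasoma \cite{Te} constructed correspondences between hypergeometric variations as a whole, up to Fermat motives; our Lemma \ref{moves} is an elementary instance, but it says nothing about special fibers. Gaiur, Golyshev, Kerr and Pichon-Pharabod \cite{GGKP} certify isolated Hodge points of fourth-order Calabi--Yau operators by intersecting Hodge divisors in two-parameter families; their conclusion is a splitting of Hodge structures. On the analytic side, the idea of running Dougall's sums along other lattice directions, including half-integral ones, is taken from \cite{CZ,Gu2,Au}.

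\section{Hypergeometric models}\label{S2}

One hypergeometric variation has many geometric realizations (cf.~\cite{BCM}), and we shall need to move cycles between them.

A \emph{symbol} is a nonzero expression $\gamma n+\alpha$ with $\gamma\in\ZZ$ and $\alpha\in\QQ/\ZZ$. A \emph{block} $B$ is a nonempty finite list of symbols $\gamma_in+\alpha_i$ with sum zero. On the torus $T_B:=\GG_m^B/\GG_m$ it defines a hypersurface, a rank-one local system and a function:
\begin{equation}
P_B:=\Big\{\sum u_i=0\Big\},\qquad L:=\prod u_i^{\alpha_i},\qquad z:=\prod_{\gamma_i\neq0}(\gamma_i/u_i)^{\gamma_i}.
\end{equation}
A \emph{model} is a product $Y=\prod P_B$ of odd dimension $2c-1$, equipped with the products of the $L$'s and of the $z$'s. Its fibers are written $Y_{z_0}$.

The Mellin transform \cite{LS} of the $\mathcal D$-module direct image $z_+L$ is the de Rham complex of $Y$ with coefficients in $z^{-n}L$, on which $z^{-1}$ acts as the shift $S\colon n\mapsto n+1$. Over $\CC(n)$ no exponent is an integer, so the cohomology is one-dimensional, lies in top degree, and agrees with the compactly supported version. By the recurrences for Euler's beta integrals, it is
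\begin{equation}
\SM(Y):=\CC(n)\cdot\prod_i\gamma_i^{-\gamma_in}\,\Gamma(\gamma_in+\alpha_i).
\end{equation}
Writing $\delta_{z_0}$ for the simple $\mathcal D$-module supported at $z_0$, we obtain a map
\begin{equation}\label{cl}
H^{2c}_{Y_{z_0}}(Y,L)=\Hom(\delta_{z_0},z_+L[1])\longrightarrow\SM(Y)/(z_0S-1)\SM(Y).
\end{equation}
The target consists of hypergeometric summands with argument $z_0$, modulo those which telescope. Let $\Alg(Y,z_0)$ be the span of the images of codimension-$c$ cycles supported on $Y_{z_0}$.\footnote{A cycle with coefficients in $L$ is the $L$-isotypic part of a cycle on a Kummer cover trivializing $L$.} An isomorphism between two modules $\SM(Y)$, if one exists, is unique up to a constant.

\begin{lem}\label{moves}
Suppose that the formal sums of the symbols of two models $Y,Y'$ agree modulo the relations
\begin{equation}\label{rel}
[x]+[-x]=0,\qquad [x]+[x+\hf]=[2x]+[\hf]\quad(x\text{ nonconstant in the latter}).
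\end{equation}
Then $\SM(Y)\cong\SM(Y')$, and this identifies $\Alg(Y,z_0)$ with $\Alg(Y',z_0)$.
\end{lem}

\begin{proof}
One can pass from $Y$ to $Y'$ by the following three moves and their inverses. Here ``acyclic'' refers to cohomology with coefficients in $z^{-n}L$ over $\CC(n)$. Note that every $T_B$ is acyclic.

(a) \emph{Adjoin a block $(x,-x)$.} This multiplies $Y$ by a point at which $z=1$.

(b) \emph{Merge two blocks $B,B'$.} We use the blow-up of \cite{SK}, suppressing the other blocks. The torus $T_B\times T_{B'}$ and its divisors $D=P_B\times T_{B'}$, $D'=T_B\times P_{B'}$ are acyclic. Blow up $D\cap D'=P_B\times P_{B'}$. The complement of the (disjoint) proper transforms of $D$ and $D'$ is $P_{B\cup B'}$, so restriction to it is an isomorphism on cohomology. By the blow-up formula, the exceptional $\PP^1$-bundle induces isomorphisms in both directions between the cohomologies of the blow-up and of $D\cap D'$. All these maps preserve cycles supported over $z_0$, and restriction is surjective on such cycles.

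(c) \emph{Replace $(x,x,-2x)$ by $(x,\frac12,\frac12-x)$.} The map $(u_1,u_2,u_3)\mapsto(4u_1u_2,(u_1-u_2)^2,-u_3^2)$ is an \'etale double cover off $u_1=u_2$, and it preserves $z$. It identifies the cohomology and the cycles of the second block with the anti-invariant ones of the first. The invariant part of the first is the cohomology of a $\GG_m$, which is acyclic.
\end{proof}

A block $(Nn,-g_1n,\ldots,-g_kn)$ with coprime $g_j>0$ and $k\geq 2$ will be called \emph{multinomial} and written $(N;g_1,\ldots,g_k)$. Eliminating the first coordinate and calling the others $\xi_j$, we have
\begin{equation}\label{zmult}
z=N^N\prod_j(\xi_j/g_j)^{g_j}\Big/\Big(\sum_j\xi_j\Big)^N.
\end{equation}
To the denominators $2,3,4,5,6,8$ in \eqref{list} we assign the blocks
\[(2;1,1),\quad(3;1^3),\quad(4;2,1,1),\quad(5;1^5),\quad(6;3,2,1),\quad(8;4,1^4),\]
where exponents denote repetition. The resulting product is the \emph{standard model} $Y_{\fa}$. The varieties $X_z$ of \S\ref{S1} are the compactifications of its fibers given by

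\begin{prop}\label{std}
Let $Y$ be a product of multinomial blocks, of dimension $2q+1\geq 3$, with $\SM(Y)=\CC(n)\prod_{j=1}^{2q+1}[\fa_j]_n/n!$.

\textup{(i)} Over $\U$, the fibers $Y_z$ have a simultaneous smooth projective compactification $X_z$ with relative normal crossing boundary, defined over $\QQ$ and equivariant for the permutations of coordinates preserving the blocks and $z$. Moreover $W_{2q}R^{2q}z_*\QQ=\BH_{\fa}$.

\textup{(ii)} For $z_0\in\U$ the following are equivalent: \textup{(a)} $\Alg(Y,z_0)\neq0$; \textup{(b)} some cycle has nonzero class in $H^{2q}(Y_{z_0},\QQ)$; \textup{(c)} some cycle on $X_{z_0}$ has nonzero class lying in $\BH_{\fa}|_{z_0}$.
\end{prop}

\begin{proof}
(i) As a product of hyperplane complements, $Y$ has a smooth projective toric compactification transverse to the torus orbits \cite{Tv}. We choose the fan invariant, and so fine that $z$ extends to a map to $\PP^1$. A boundary stratum lying over $\GG_m$ has the form $\prod_B(P_{B\setminus I_B}\times\GG_m^{I_B})$ modulo a subtorus of $\prod\GG_m^{I_B}$, with some $I_B\subset B$ nonempty. The function $z$ is a nontrivial character along the torus factor, hence submersive there. On $Y$ itself its only critical point is $u_i=\gamma_i$, where $z=1$. This gives $X_z$.

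Since $\SM(Y)$ has rank one, $z_+\cO$ has a single constituent which is not $\CC[n]$-torsion. This is the simple hypergeometric module $\cH\subset\SM(Y)$; the others are Kummer modules $z^{\beta}$. As $z_!\cO\to z_+\cO$ is an isomorphism over $\CC(n)$, $\cH$ occurs in the lowest weight part $W_{2q}$, which is semisimple. Suppose a Kummer module occurred there too. By Deligne's global invariant cycle theorem \cite{De}, some $H^{2q}(Y,z^{\beta})$ would contain a nonzero class of weight $2q$. But for $\beta\notin\ZZ$ the local system is nontrivial on every block, and the cohomology is concentrated in degree $2q+1$; while $H^{2q}(Y,\QQ)$ is pure of weight $4q$. So $W_{2q}$ is the VHS of weight $2q$ on the irreducible hypergeometric local system.

(ii) Cycle classes lie in $W_{2q}$, that is, in the fiber of $\cH$. This fiber injects into the target of \eqref{cl}, because $\SM(Y)/\cH$ is torsion. Hence (a)$\iff$(b).

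Let $\imath\colon\partial\to X_{z_0}$ be the normalized boundary and $N\subset H^{2q}(X_{z_0})$ the image of $\imath_*$. As $z_0$ varies, $N$ is a VHS of level $<2q$ with quotient $\BH_{\fa}$. So $H^{2q}(X_{z_0})=\BH_{\fa}|_{z_0}\oplus N$, with $\BH_{\fa}|_{z_0}=N^{\perp}=\ker\imath^*$, and (c)$\implies$(b). By the description in (i), every stratum of $\partial$ is the product of a torus with a Kummer cover of a product of hyperplane complements $P_{B\setminus I}$. The motive of $\partial$ is therefore built from those of Fermat varieties, and is of abelian type \cite{SK}. Homological motives of abelian type over $\CC$ form a semisimple category \cite{Li,Ja}. Thus there is a correspondence $\rho$ with $(\imath^*\imath_*)\rho(\imath^*\imath_*)=\imath^*\imath_*$. If $Z$ is the closure of a cycle as in (b), then $Z-\imath_*\rho\,\imath^*Z$ satisfies (c).
\end{proof}

Since $h^{q,q}=1$, a class as in (c) spans the Hodge classes. For $z_0\in\QQ$ the cycle may be specialized to $\overline{\QQ}$. The Galois group acts on the rational line spanned by its class through $\{\pm1\}$, and averaging descends the cycle to a field of degree $\leq2$. So Theorem \ref{main} reduces to showing that $\Alg(Y,z_0)\neq0$ for \emph{some} model $Y$ equivalent to $Y_{\fa}$ under \eqref{rel}.

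\section{Construction \#1: Telescoping}\label{S3}

We begin by writing Dougall's ${}_7F_6$ and ${}_5F_4$ summations in a form which displays their symmetry.\footnote{Weyl group symmetries of this kind are familiar for hypergeometric integrals; see \cite{BRS}. We prove everything we use.} On the affine space $\fA=\{(b_1,\ldots,b_6;y):\sum b_i=2\}$ consider the $27$ functions
\begin{equation}
x_{ij}=b_i+b_j\quad(i<j),\qquad x_i^{\pm}=1-b_i\pm y.
\end{equation}
Their linear parts $\lambda$ are the weights of the $27$-dimensional representation of $E_6$, and we index them as $x_{\lambda}$. They are permuted by the Weyl group $W$. The root lattice $\Lambda$ consists of the $(v_1,\ldots,v_6;\eta)$ with $\sum v_i=0$ and entries all in $\ZZ$ or all in $\ZZ+\frac12$. Three distinct weights are linearly dependent exactly when they sum to zero. There are $45$ such \emph{tritangents}, and on each the $x_{\lambda}$ sum to $2$. This is \emph{type $E_6$}; we put $d=5$ and $\ve\equiv1$.

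In \emph{type $A_5$} we forget $y$ and $\eta$ and keep only the fifteen $x_{ij}$. Now $W=\mathfrak S_6$, and we put $d=3$ and $\ve(v)=(-1)^{2v_1}$.

In both types, set $\Gamma:=\prod_{\lambda}\Gamma(x_{\lambda})$, and let $\cR$ be $\CC[\fA]$ with all $x_{\lambda}-m$ ($m\in\ZZ$) inverted. An element $w\in\Lambda$ acts on $\cR\Gamma$ by $T_w:=\ve(w)\cdot(\text{translation by }w)$. The leading term of the rational function $T_w\Gamma/\Gamma$ is
\[R_w:=\ve(w)\,\Pi_w^+/\Pi_w^-,\qquad\text{where}\quad\Pi_w^{\pm}:=\prod_{\pm\lambda(w)>0}\lambda^{|\lambda(w)|}.\]
Finally put $z(w):=R_w(w)=\ve(w)\prod_{\lambda(w)\neq0}\lambda(w)^{\lambda(w)}$.

\begin{prop}\label{coc}
There is a $W$-invariant cocycle $c\colon\Lambda\to\cR\Gamma$, $c_{w+w'}=c_w+T_wc_{w'}$, of the form
\begin{equation}\label{shape}
c_w=p_w\cdot\prod_{\lambda}\Gamma\big(x_{\lambda}+\min(0,\lambda(w))\big).
\end{equation}
Here $p_w$ is a polynomial with leading form $(\Pi^-_w-\ve(w)\Pi^+_w)/I$, and $I$ is a form of degree $d$ independent of $w$.
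\end{prop}

\begin{proof}
Start with type $E_6$. For the root $\alpha=e_1-e_2$ put $p_{\alpha}=b_1-b_2+1$, and transport this to the other roots by $W$. Then $T_{\alpha}c_{-\alpha}=-c_{\alpha}$. The group $\Lambda$ is presented by its roots and the relations within $A_2$-subsystems, and these subsystems are all conjugate. So it suffices to sum $c$ around the triangles with vertices $\beta+e_k$ and $\beta-e_k$ ($k=1,2,3$), where $\sum\beta_i=1$ resp.~$3$. After removing a common product of gamma functions, the two sums are
\[\sum_{\text{cyc}}(\beta_1^2-\beta_2^2)(\beta_3^2-y^2)\qquad\text{and}\qquad\sum_{\text{cyc}}(\beta_1-\beta_2)\prod_{j=4}^6(\beta_3+\beta_j-1).\]
The first vanishes identically. The second is $\pm(\sum\beta_i-3)\prod_{i<j\leq3}(\beta_i-\beta_j)=0$.

Given $w$ and $\lambda$, we can write $w$ as a sum of roots along which $\lambda$ is monotone, since $\lambda^{\perp}\cap\Lambda$ is a root lattice. Hence $p_w$ has no pole along any hyperplane $x_{\lambda}=m$, and is a polynomial. Each $c_{\alpha}/\Gamma$ has degree $1-6=-5$, so each $c_w/\Gamma$ has degree $\leq-5$; let $\bar c_w$ be its component of degree $-5$. From $(1-T_{\alpha})c_w=(1-T_w)c_{\alpha}$ we get $\bar c_w=(1-R_w)/I$ with $I=(\Pi_{\alpha}^--\Pi_{\alpha}^+)/\alpha$. This is a polynomial because the reflection in $\alpha$ exchanges $\Pi_{\alpha}^{\pm}$.

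For type $A_5$, let $y\to\infty$. If $G=\prod_i\Gamma(x_i^+)\Gamma(x_i^-)$, then $T_wG/G\to(-1)^{2w_1}$. The limit of $-y^2c_{\alpha}/G$ exists for every root $\alpha$; it is zero for $\alpha=(0;\pm1)$, and otherwise has degree $-3$ relative to $\prod\Gamma(x_{ij})$. So $\lim(-y^2c_w/G)$ exists for all $w$, does not depend on the last entry of $w$, and is a cocycle of the shape \eqref{shape}. Its leading term is found as before.
\end{proof}

Now for the geometry. Partition the weights into $2d-1$ tritangents $\sigma$. In type $A_5$ this is a partition of the edges of the complete graph $K_6$ into five perfect matchings. In type $E_6$ we use the subsystem $3A_2$ to write the weights as $p_i-q_j$, $q_i-r_j$, $r_i-p_j$ ($i,j\in\ZZ/3$, $\sum p_i=\sum q_i=\sum r_i=0$), and group each of these three families according to $j-i$. Let $P_{\sigma}=\{\sum_{\lambda\in\sigma}u_{\lambda}=0\}$ be the corresponding thrice-punctured lines, and define
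\begin{equation}
\vf\colon\Pi:=\prod_{\sigma}P_{\sigma}\longrightarrow\TT:=\Hom(\Lambda,\GG_m),\qquad\vf(u)(w)=u^w:=\prod_{\lambda}u_{\lambda}^{\lambda(w)}.
\end{equation}
We are interested in the fiber $F:=\vf^{-1}(\ve)$. Its expected dimension is $0$ in type $A_5$ and $3$ in type $E_6$. However, $R_w=1$ wherever $I=0$, so $u_{\lambda}=\lambda(s)$ maps the whole hypersurface $I=0$ into $F$. (This hypersurface is the Segre cubic, resp.\ the $W(E_6)$-invariant quintic.)

\begin{lem}\label{dim}
$\dim F\leq d-1$.
\end{lem}

\begin{proof}
The kernel of the codifferential of $\vf$ at $u$ is the space $V_u$ of those $s\in\Lambda_{\CC}$ such that, for each $\sigma$, we have $(\lambda(s))_{\lambda\in\sigma}=k_{\sigma}(s)\cdot(u_{\lambda})_{\lambda\in\sigma}$ for some scalar $k_{\sigma}(s)$. The tangent space to the fiber has dimension $\dim V_u$ in type $A_5$, and $3+\dim V_u$ in type $E_6$.

In type $A_5$, suppose $\dim V_u\geq3$. Then some $s\neq0$ in $V_u$ kills two of the $k_{\sigma}$. The two matchings form a hexagon, around which $s$ alternates in sign. On a third matching the weights then take values proportional to $(0,1,-1)$, which is impossible as all $u_{\lambda}\neq0$.

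In type $E_6$, a component of dimension $\geq5$ would lie in the locus where $\dim V_u\geq2$. There, some $s\neq0$ in $V_u$ kills a $k_{\sigma}$. The coordinates $p,q,r$ show that a nonzero $s$ which vanishes on two of the $\sigma$ vanishes on exactly three. So either $s$ lies in one of nine $\PP^3$'s and determines all but one factor of $u$, or it lies on one of finitely many lines and determines all but three. The locus thus has dimension $\leq4$.
\end{proof}

\begin{thm}\label{WZ}
Let $v\in\Lambda$ satisfy $z(v)\neq1$, and let $b\in\fA(\QQ)$. Suppose that the line $b+\RR v$ contains a point at which all $x_{\lambda}$ are positive non-integers and $\sum_{\lambda}\lfloor x_{\lambda}\rfloor<d$. Let $Y$ be the model $\Pi$, with symbols $x_{\lambda}(b+nv)$. Then $c_v(b+nv)$ is a nonzero element of $\Alg(Y,z(v))$. It is the class of a linear combination of components of $F$.
\end{thm}

\begin{proof}
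\textbf{Step 1: The cocycle is a cycle.} Under the Mellin transform, $\mathcal D_{\TT}$-modules are $\CC[\fA]$-modules with a compatible action of $\Lambda$.\footnote{We take as origin of $\fA$ a point at which all $x_{\lambda}$ are integers.} For such a module $N$ we have $\mathrm{Ext}^1(\delta_{\ve},N)=H^1(\Lambda,N)$, the action being twisted by $\ve$. By the beta recurrences on each $P_{\sigma}$, tensoring with $\cR$ turns the complex $\vf_+\cO$ into the module $\cR\Gamma$. This yields a map
\begin{equation}\label{step1}
H^{2d}_F(\Pi,\CC)=\Hom(\delta_{\ve},\vf_+\cO[1])\longrightarrow H^1(\Lambda,\cR\Gamma).
\end{equation}
The left-hand side is $H^{\mathrm{BM}}_{2d-2}(F,\CC)$, which by Lemma \ref{dim} is spanned by components of $F$. We claim that \eqref{step1} is surjective.

Extend $\vf$ to a proper map $\vf'$ on a smooth variety. By the decomposition theorem \cite{BBD}, $\vf'_+\cO$ is a direct sum of shifted simple modules. The composite $\vf_!\cO\to\vf'_+\cO\to\vf_+\cO$ is an isomorphism over $\CC(\fA)$. Hence some simple summand $\cH$ maps through $\vf_+\cO$ injectively into $\cR\Gamma$. It is enough to prove that $H^1(\Lambda,Q)=0$ for $Q:=\cR\Gamma/\cH$.

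The ring $\cR$ has no nontrivial translation-invariant ideals, so every element of $Q$ is killed by a product of forms $x_{\lambda}-m$. Filter $Q$ by allowing one more $\lambda$ at a time. The graded piece for $\lambda$ is the direct sum of the generalized eigenspaces $N_m$ ($m\in\ZZ$) of $x_{\lambda}$. These are permuted simply transitively by $\Lambda/\Lambda'$, where $\Lambda'=\lambda^{\perp}\cap\Lambda$, so its $H^1$ is $H^0(\Lambda',N_0)$.

Suppose that $e\in N_0$ is invariant and nonzero. We may assume $x_{\lambda}e=0$. The annihilator of $e$ in $\CC[\fA]/(x_{\lambda})$ is a proper translation-invariant ideal, hence zero. So $e$ survives in the localization of $Q$ at the prime $(x_{\lambda})$. This is a quotient of $\CC(\fA)\Gamma$, and its socle is $\CC(\{x_{\lambda}=0\})\cdot\prod_{\mu\neq\lambda}\Gamma(x_{\mu})$. Comparing leading terms, invariance of $e$ forces $R_w=1$ on $\lambda=0$ for all $w\in\Lambda'$. But a weight $\mu$ sharing no tritangent with $\lambda$ is proportional to no other weight on $\lambda=0$. Taking $\mu(w)\neq0$ gives a contradiction, and the claim follows.\vspace{2mm}

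\textbf{Step 2: Restriction to the line.} The local system $L$ of $Y$ is the pullback of a Kummer system on $\TT$, and in particular is trivial on $F$. Moreover $z=\ve(v)z(v)/u^v$, so that $F\subset Y_{z(v)}$. Twisting by the Kummer system and pushing forward by $u^v\colon\TT\to\GG_m$ corresponds, on Mellin transforms, to (derived) restriction to the line $b+nv$ and to the subgroup $\ZZ v$. By hypothesis this line lies in no hyperplane $x_{\lambda}=m$, so $\cR\Gamma$ restricts into $\SM(Y)$, with $T_v$ acting as $z(v)S$. Thus a cycle on $F$ which maps to $c$ under \eqref{step1} maps to $c_v(b+nv)$ under \eqref{cl}.\vspace{2mm}

\textbf{Step 3: The summand does not telescope.} We count poles, as in Gosper's algorithm. Translate $n$ so that the point in the hypothesis is $n=0$, and suppose that $c_v=(1-T_v)(f\Gamma)$ on the line, with $f\in\CC(n)$. Since $z(v)\neq1$, the leading form of $p_v$ does not vanish at $v$. So $c_v/\Gamma$ has degree exactly $-d$ in $n$. As $T_v\Gamma/\Gamma\to z(v)\neq1$, the same holds for $f$, which therefore has at least $d$ poles.

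For each $\mu$ with $\mu(v)<0$, replace $\Gamma(x_{\mu})$ by $e^{\pi i x_{\mu}}/\Gamma(1-x_{\mu})$, which obeys the same recurrence. By \eqref{shape}, $c_v$ is now holomorphic for $\mathrm{Re}(n)\geq0$. So is $f\Gamma$, by descending induction from $\mathrm{Re}(n)\gg0$. The poles of $f$ in this half-plane are thus among the zeroes of the modified $\Gamma$, of which there are $\sum_{\mu(v)<0}\lfloor x_{\mu}(0)\rfloor$. Modifying instead the factors with $\lambda(v)>0$ makes $c_v(n-1)$ holomorphic for $\mathrm{Re}(n)\leq0$, and shows that $f$ has at most $\sum_{\lambda(v)>0}\lfloor x_{\lambda}(0)\rfloor$ poles there. The total is less than $d$, a contradiction.
\end{proof}

\begin{cor}\label{inf}
Let $m_1,\ldots,m_5$ be positive integers with sum $m$. The irreducible weight-$4$ hypergeometric $\QQ$-VHS with period
\[\sum_{n\geq0}\frac{\prod_j((m-m_j)n)!}{\prod_{j<k}((m_j+m_k)n)!}\,t^n\]
has a nonzero Hodge class at the nonsingular point $t=1$, which is the projection of the class of an algebraic surface. The ranks of these variations are unbounded.
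\end{cor}

\begin{proof}
In type $A_5$, take $b=(-\frac12,\frac12,\ldots,\frac12)$ and $v=(m,-m_1,\ldots,-m_5)$. All $x_{\lambda}(b+nv)$ lie in $(0,1)$ for small $n>0$. The coefficient of $t^n$ is a product of five binomial coefficients, so $z(v)>1$; and $z=z(v)t$. By Theorem \ref{WZ}, some component of $F$ has nonzero projection to the hypergeometric constituent. The rank is at least Euler's $\phi(\max_j(m-m_j))$.
\end{proof}

\section{Sixteen series}\label{S4}

Before applying Theorem \ref{WZ} to \eqref{list}, we extend it to certain half-integral directions $v$. Let $\iota\in W$ be an involution fixing $v$, and suppose that $w:=v+\iota b-b$ belongs to $\Lambda$. Then $b+nv+w=\iota(b+(n+1)v)$. So $\Gamma(b+nv)$ is still a hypergeometric term in $n$, and $T:=\ve(w)S$ acts on its rational multiples with limiting ratio
\begin{equation}\label{z0}
z_0=\ve(w)\prod_{\lambda(v)\neq0}\lambda(v)^{\lambda(w)}.
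\end{equation}
We have $2v=w+\iota w\in\Lambda$ and $z(2v)=z_0^2$. By $W$-invariance of $c$,
\begin{equation}\label{half}
c_{2v}=(1+T)c_w\quad\text{on the line.}
\end{equation}

Assume that Theorem \ref{WZ} applies to $(b,2v)$, and that the resulting symbols are equivalent under \eqref{rel} to those of $Y_{\fa}$ with $n$ doubled. The latter model is $Y_{\fa}$ with the function $z^2$. Its fiber over $z_0^2$ is the disjoint union of two fibers of $z$, so its algebraic classes form the subspace
\[\Alg(Y_{\fa},z_0)\oplus\Alg(Y_{\fa},-z_0)\subset\SM/(T-1)\oplus\SM/(T+1)=\SM/(T^2-1).\]
By Lemma \ref{moves} this subspace contains $c_{2v}\neq0$, whose second component vanishes by \eqref{half}. Hence $\Alg(Y_{\fa},z_0)\neq0$.

We shall use the following base points, always with $y=\frac14$ in type $E_6$:
\begin{gather*}
A=(\tfrac34,\tfrac14,\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad B=(0,0,\hf,\hf,\hf,\hf),\qquad C=(-\hf,\hf,\hf,\hf,\hf,\hf),\\
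D=(\hf,0,0,\hf,\hf,\hf),\qquad E=(\tfrac14,-\tfrac14,\hf,\hf,\hf,\hf).
\end{gather*}
Let $\iota_1$ exchange $b_1$ and $b_2$, and let $\iota_2$ change the sign of $y$. In the table, a dash means that $v\in\Lambda$ and $w=v$. The fifth column is the sum of the symbols $x_{\lambda}(b+nv)$ modulo \eqref{rel}, written multiplicatively, with $[k]$ for $kn$ and $[k]'$ for $kn+\frac12$. Symbols of half-integral slope come in pairs $x,x+\frac12$, which have been merged into $2x$. The last column is \eqref{z0}.
\[{\small\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|l|c}
\#&b&2v&\iota&\text{symbols}&z_0\\\hline
1&A&(-3,-1,1,1,1,1)&-&[1]'^{\,6}/[2][1]^4&-1/4\\
2&A&(-5,1,1,1,1,1)&-&[1]'^{\,10}/[2]^5&-1/2^{10}\\
3&B&(3,3,-3,-1,-1,-1)&-&[3][1]'^{\,6}/[2]^3[1]^3&27/64\\
4&A&(-4,2,2,0,0,0)&-&[2]'[1]'^{\,6}/[2]^3[1]^2&1/16\\
6&E&(3,3,0,-2,-2,-2)&\iota_1&[3][3]'[1]'^{\,3}/[2]^3[1]^3&-3^6/2^{12}\\
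14&B&(3,1,-1,-1,-1,-1)&-&[2][1]'^{\,4}/[1]^6&-4\\
15&C&(5,-1,-1,-1,-1,-1)&-&[2]^5/[1]^{10}&-2^{10}\\
16&D&(0,0,3,-1,-1,-1)&\iota_1&[3][1]'^{\,3}/[1]^6&-27\\
17&D&(1,1,4,-2,-2,-2)&\iota_1&[5][1]'^{\,4}/[2]^3[1]^3&-5^5/2^8\\
18&B&(4,2,-2,-2,-2,0)&-&[3][2]'[1]'^{\,4}/[2]^3[1]^3&-27/16\\\hline
11&E&(2,2,-1,-1,-1,-1;0)&\iota_1\iota_2&[2][1]'^{\,6}/[1]^8&1/64\\
12&A&(-5,1,1,1,1,1;-1)&-&[3][2]'[1]'^{\,10}/[2]^5[1]^5&-27/256\\
13&A&(-5,1,1,1,1,1;-3)&-&[4][1]'^{\,16}/[2]^{10}&1/2^{12}\\
19&A&(-2,-2,1,1,1,1;0)&\iota_1\iota_2&[1]'^{\,8}/[2][1]^6&64\\
20&A&(-3,-1,1,1,1,1;0)&\iota_2&[3][1]'^{\,6}/[2][1]^7&27/4\\
21&A&(-5,1,1,1,1,1;0)&\iota_2&[5][1]'^{\,10}/[2]^5[1]^5&-5^5/2^{10}
\end{array}}\]
Every constant symbol which occurs equals $\frac12$. We have omitted these: the constant terms of a model add up to $0$ in $\QQ/\ZZ$, so the leftover copies of $[\frac12]$ cancel in pairs. Substituting $[k]'=[2k]/[k]$ turns each row into the symbols of the corresponding $Y_{\fa}$.

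It remains to check the hypothesis of Theorem \ref{WZ}, which we do at $b+nv$ for small $n>0$. All the $x_{\lambda}$ then lie in $(0,1)$, except that $x_2^+\in(1,2)$ in \#11, \#19 and \#20. We have proved Theorem \ref{main} for these sixteen entries.

\begin{example}
Take \#21, which underlies the series for $\zeta(5)$. With $2\leq j<k\leq6$, the $27$ functions restrict to
\[x_{1j}=1-2n,\quad x_{jk}=\hf+n,\quad x_1^{\pm}=\tfrac14\pm\tfrac14+\tfrac52n,\quad x_j^{\pm}=\tfrac34\pm\tfrac14-\hf n.\]
These contribute $[2]^{-5}$, $[1]'^{\,10}$, $[5]$ and $[1]^{-5}$ respectively, and $z_0=(-2)^{-10}(\frac52)^5(-\frac12)^{-5}$. So the same fourfold $F$ accounts for $\zeta(5)$ and for every listed series for $1/\pi^3$ and $1/\pi^4$.
\end{example}

\section{Construction \#2: Reflections}\label{S5}

The next three cycles are images of $\PP^2$, produced by invariant theory. We detect them by intersecting with a vanishing sphere modulo a prime.

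Let $Y$ be as in Proposition \ref{std}, with $q=2$. Let $g$ be a permutation of the coordinates $\xi_j$, of odd prime order $p$, preserving each block and $z$. Assume that $g$ has one more orbit than there are blocks. The points whose coordinates are constant on orbits then form an irreducible curve $C$, a component of the fixed locus.

\begin{lem}\label{fix}
Let $Z$ be a smooth surface with an action of $g$, and $f\colon Z\to Y_{z_0}$ a proper equivariant map, where $z_0\in\U$. Suppose that $g$ has finitely many fixed points on $Z$, with tangent weights $(a_i,b_i)\in(\FF_p^{\times})^2$, and that they all map to one point $y\in C$. If $\sum_i(a_ib_i)^{-1}\neq0$ in $\FF_p$, then $f_*[Z]\neq0$ in $H^4(Y_{z_0},\QQ)$.
\end{lem}

\begin{proof}
For $0<z<1$, the points of $Y_z$ with all $\xi_j>0$ form a $g$-invariant $4$-sphere, which meets $C$ in two points. By Proposition \ref{std}(i) the family is equivariantly locally trivial over $\U$. Since $C$ is irreducible, transport along a suitable path carries this sphere to an invariant sphere $\Sigma\subset Y_{z_0}$ through $y$. Let $\tau$ be its equivariant Poincar\'e dual, with compact supports and $\FF_p$-coefficients. Its restriction to $y$ is the Euler class of the normal space to $\Sigma$. This is nonzero because $y$ is an isolated fixed point of $Y_{z_0}$. The localization formula for $\ZZ/p$ \cite{AP} expresses $\int_Zf^*\tau$ as the sum, over the fixed points, of $\tau|_y$ divided by the Euler class of the tangent space. So $\Sigma\cdot f_*[Z]$ is congruent mod $p$ to a unit times $\sum(a_ib_i)^{-1}$.
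\end{proof}

For $\fa=2\cdot3\cdot6$ we use the model $(6;1^6)$, and for $\fa=2\cdot3\cdot4$ the model $(4;1^4)\times(3;1^3)$. Both are equivalent to $Y_{\fa}$ under \eqref{rel}. In each example we give an equivariant rational map $\PP^2\dashrightarrow Y_{z_0}\subset X_{z_0}$. We resolve it equivariantly by blowing up points of indeterminacy, and take for $Z$ the preimage of $Y_{z_0}$. Write $\varrho=e^{2\pi i/3}$.

\begin{example}[\#7]
The icosahedral group $\mathfrak A_5\subset\mathrm{SO}_3$ has fundamental invariants of degrees $2,6,10,15$. The last is the product $\Delta$ of the fifteen mirrors of the icosahedron, and it divides every invariant of odd degree. Let $y_1$ be the product of the five mirrors through one fivefold axis. It is fixed by the stabilizer of the axis, and so has an orbit $y_1,\ldots,y_6$. For reasons of degree, $\sum y_i=0$ and $\sum y_i^3\in\CC\Delta$. Each mirror contains two axes, so $\prod y_i\in\CC^*\Delta^2$. Therefore $(\sum y_i^3)^2/\prod y_i$ is constant.

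Let $g$ be a rotation of order $5$ about the first axis. Its fixed points in $\PP^2$ are the axis and two complex conjugate points, which lie on no mirror. At the latter $y_2=\cdots=y_6$, so that $(y_i)\sim(-5,1,1,1,1,1)$. This evaluates the constant:
\begin{equation}
\Big(\sum y_i^3\Big)^2=-2880\prod y_i.
\end{equation}
By \eqref{zmult}, $\xi_i=y_i^3$ maps $\PP^2$ to the fiber over $z=-6^6/2880^3=-1/80^3$.

At the axis, $\xi_1/\xi_2$ is regular and zero, so no point of $Z$ lies over it. The other two fixed points have the same image, and tangent weights $\pm(1,2)$. Their contribution is $\frac12+\frac12\neq0$ in $\FF_5$.
\end{example}

In the next two examples, $\PP^2$ has coordinates $(s_1:s_2:s_3)$ and $g$ permutes them cyclically. Its fixed points are $o=(1:1:1)$ and $o^{\pm}=(1:\varrho^{\pm1}:\varrho^{\mp1})$, each with tangent weights $(1,2)$. We set $(a,b,c)=(s_1^2,s_2^2,s_3^2)$.

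\begin{example}[\#8]
Let the six $\xi_j$ be the cyclic permutations of
\[\xi^{\pm}=\frac{(s_2\pm s_3)^4}{(a-b)(a-c)}.\]
Their product is $1$. By Lagrange interpolation their sum is\footnote{This is the Atiyah--Bott formula for $\int_{\mathrm{Gr}(2,4)}(c_1^2-4c_2)^2=10$.}
\begin{equation}
2\sum_{\text{cyc}}\frac{(b+c)^2+4bc}{(a-b)(a-c)}=2(1+4)=10.
\end{equation}
Hence $z=6^6/10^6=3^6/5^6$. At $o$, the ratio $\xi^-/\xi^+$ is regular and zero. At both $o^{\pm}$ we have $(\xi^+,\xi^-)=(\frac13,3)$. The contribution is $\frac12+\frac12\neq0$ in $\FF_3$.
\end{example}

\begin{example}[\#5]
Let $\ell_1=s_1+s_2+s_3$, and let $\ell_2,\ell_3,\ell_4$ be obtained from it by changing two signs. Put $h=\prod\ell_i=a^2+b^2+c^2-2(ab+bc+ca)$ and $\Delta=(b-c)(c-a)(a-b)$. Then
\begin{equation}
\sum_i\ell_i^3=24s_1s_2s_3,\qquad\sum_{\text{cyc}}bc(b-c)^3=-\Delta h.
\end{equation}
(The second sum is $\Delta$ times a symmetric quadric, which is found by setting $a=0$.) Take the summands as coordinates on the two blocks. Their products are $h^3$ and $(abc)^2\Delta^3$, so
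\[z=\frac{4^4h^3}{24^4(abc)^2}\cdot\frac{3^3(abc)^2\Delta^3}{-\Delta^3h^3}=-\frac1{48}.\]
At $o^{\pm}$, the ratio $\ell_1/\ell_2$ is regular and zero. Blowing up $o$ produces two fixed points, with tangent weights $(1,1)$ and $(2,2)$. The map is regular at both, with value $(27:-1:-1:-1)\times(1:1:1)$. The contribution is $1+1\neq0$ in $\FF_3$.
\end{example}

By Lemma \ref{fix}, Theorem \ref{main} holds for \#5, \#7 and \#8.

\section{Construction \#3: Lines}\label{S6}

The last cycle is a ruled surface, and we detect it by its normal function. The number $7^4$ already appears in work of Jefferson and Walcher \cite{JW}, as a branch point of families of lines on the mirror octic. That observation suggested looking there for \#10, and the line $\ell_0$ below belongs to their families.

The standard model for \#10 is $(8;4,1^4)\times(2;1,1)$. A point of the first factor can be written uniquely as $((1+\theta)^2:\xi_1:\cdots:\xi_4)$ with
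\begin{equation}\label{oct}
\theta^2+\xi_1+\xi_2+\xi_3+\xi_4=1,
\end{equation}
and \eqref{zmult} becomes $z_1=256\prod\xi_i$. We doubly cover the second factor by $((1+\omega)^2:(1-\omega)^2)$, so that $\omega$ and $1/\omega$ have the same image. With $w=2\omega^2$, its function is $z_2=(\frac{w-2}{w+2})^2$.

Define $\sigma,\beta$ by $\sigma+\sigma^{-1}=w$ and $(\beta-\beta^{-1})^2=8(w-2)$. Put $k=\beta+\beta^{-1}$, so that $k^2=8w-12$. For $t\in\PP^1$ set $r=\frac{1-\beta^2t^2}{\beta(1-t^2)}$ and
\begin{equation}\label{surf}
\begin{gathered}
\xi_{1,2}=\frac{\sigma+1}{28\sigma(\sigma-1)r^2}\Big(\frac{1+t}{1-t}\Big)^{\pm4},\qquad
\xi_{3,4}=-\frac{\sigma(\sigma+1)r^2}{28(\sigma-1)}\Big(\frac{1+\beta t}{1-\beta t}\Big)^{\pm4},\\
\theta=\frac{\omega}{\sqrt7\,(w-2)}\Big((1+\sigma)r-2k+(1+\sigma^{-1})r^{-1}\Big).
\end{gathered}
\end{equation}
To verify \eqref{oct}, note that $(\frac{1+t^2}{1-t^2})^2=\frac{(2r-k)^2}{8(w-2)}$, and that the same holds with $(t,r)$ replaced by $(\beta t,r^{-1})$. The fourth Chebyshev polynomial then gives $\sum\xi_i=\frac{\sigma+1}{14(\sigma-1)(w-2)^2}\,(\sigma^{-1}e(r)-\sigma e(r^{-1}))$, where
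\[e(r)=2r^2-4kr+(20w-28)-4k(w-1)r^{-1}+(w^2-2)r^{-2}.\]
So in $14(w-2)^2\sum\xi_i$ the coefficients of $r^{\pm2}$ and $r^{\pm1}$ are $-w(1+\sigma^{\pm1})^2$ and $4kw(1+\sigma^{\pm1})$. They cancel those of $14(w-2)^2\theta^2$. The constant terms add up to
\[-(w+2)(20w-28)+w(34w-44)=14(w-2)^2,\]
as required. Finally $z_1=7^{-4}(\frac{w+2}{w-2})^2$, so that $z_1z_2=7^{-4}$. Pushing forward the parameter surface thus defines a cycle $Z$ on the fiber $Y_{z_0}$ over $z_0=1/7^4$.

\begin{prop}\label{ten}
The class of $Z$ in $H^4(Y_{z_0},\QQ)$ is nonzero.
\end{prop}

\begin{proof}
\textbf{Step 1: Normal function.} The threefold \eqref{oct} with $z_1$ fixed is birational to the quotient, by a finite diagonal group, of the octic double solid
\[V_{\kappa}\colon\quad G:=Q^2+\sum x_i^8-\kappa\Phi^2=0,\qquad\Phi:=x_1x_2x_3x_4,\quad\kappa^4=256/z_1.\]
The quotient map is $\xi_i=x_i^8/\kappa\Phi^2$, $\theta=Q/\sqrt{\kappa}\,\Phi$. Let $\Omega$ be $\sqrt{\kappa}$ times the residue of $G^{-1}dQ\,dx_1\cdots dx_4$, contracted with the Euler field. Rescaling $x_1$ by eighth roots of unity identifies the pairs $(V_{\kappa},\Omega)$ for the various choices of $\sqrt{\kappa}$. Let $\BH$ be the irreducible, nonconstant sub-VHS of $H^3(V_{\kappa})$ containing $\Omega$. Automorphisms of the family which preserve $\Omega$ act trivially on $\BH$. These include the diagonal group, and the permutations of the $x_i$ accompanied by the corresponding sign on $Q$.

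For fixed $(\omega,\sigma,\beta)$, the curve \eqref{surf} lifts to a line in $V_{\kappa}$ with
\begin{equation}\label{line}
x=\big(1+t,\;1-t,\;a(1+\beta t),\;a(1-\beta t)\big),\qquad a^8=-\frac{\sigma^2}{\beta^4},\quad\kappa a^4=\frac{28\sigma(\sigma-1)}{\beta^2(\sigma+1)}.
\end{equation}
The eight choices of $(\sigma,\beta)$ give the same line $\ell_{\omega}$ up to the automorphisms just listed. Indeed, $(\beta,t)\mapsto(\beta^{-1},t^{-1})$ changes nothing in \eqref{surf}; $\beta\mapsto-\beta$ exchanges $\xi_3,\xi_4$ and negates $\theta$; and $(\sigma,\beta,t)\mapsto(\sigma^{-1},\beta^{-1},\beta t)$ exchanges the two pairs. Let $\nu(\omega)$ be the $\BH$-component of the Abel--Jacobi image of $\ell_{\omega}-\frac12H^2$, where $H$ is the hyperplane class. Fibering $Y_{z_0}$ over its second factor, the normal function of $Z$ is a positive multiple of $\nu(\omega)+\nu(1/\omega)$.

Suppose that $[Z]=0$. Pull $Z$ back to a smooth family of the $V_{\kappa}$ over a curve $S$ covering an open part of the second factor. Its class is then supported on a divisor, which we may take to be horizontal by shrinking $S$. Classes supported on such a divisor contribute to $H^1(S,H^3(V_{\kappa}))$ only through sub-VHS of level $\leq1$. So the class of our normal function in $H^1(S,\BH)$ is zero. An admissible normal function with zero class, in a VHS without fixed part, is torsion \cite[(2.6)]{Ke}. It therefore suffices to show that $\nu(\omega)+\nu(1/\omega)$ is not torsion.\vspace{2mm}

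\textbf{Step 2: Infinitesimal invariant.} At $\omega=0$ we have $dz_1/d\omega=0$, so the derivative there of a section of $F^2$ lies in $F^2$. Hence the pairing of the derivative of a lift of a normal function with $\nabla_{\kappa\partial_{\kappa}}\Omega\in F^2$ is independent of the lift at this point. It vanishes if the normal function is torsion. Let $J_0$ and $J_{\infty}$ be its values for $\nu(\omega)$ and $\nu(1/\omega)$. We show that $|J_0|\neq|J_{\infty}|$.

Each $J$ is the value on $\nabla_{\kappa\partial_{\kappa}}\Omega$ of the infinitesimal Abel--Jacobi map \cite{Gr}, applied to a normal field $\mathbf n$ of a line $\ell$ in a fixed $V=V_{\kappa}$. That is, it is the Serre pairing of $\mathbf n\in H^0(N_{\ell/V})$ with the image in $H^1(N_{\ell/V})$ of the Kodaira--Spencer class. This image is the coboundary of $\kappa\Phi^2$ for the sequence
\[0\to N_{\ell/V}\to N_{\ell/\PP(1^4,4)}\overset{dG}{\longrightarrow}\cO_{\ell}(8)\to0.\]
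Choose weighted coordinates $u,v,n_1,n_2,n_3$ with $\ell=\{n_1=n_2=n_3=0\}$ and $dQ\,dx_1\cdots dx_4=D\,du\,dv\,dn_1\,dn_2\,dn_3$. Put $h_j=\partial G/\partial n_j|_{\ell}$. If $h_2,h_3$ have no common zero, then the \v Cech cover $\{h_2\neq0\},\{h_3\neq0\}$ gives, up to a universal nonzero constant,
\begin{equation}\label{J}
J=\kappa^{3/2}D\sum_{h_2=0}\Res\frac{\Phi^2\,\mathbf n_1\,(u\,dv-v\,du)}{h_2h_3}.
\end{equation}

\textbf{Step 3: The line $\ell_{\infty}$.} As $\omega\to\infty$, take $\sigma\sim1/(2\omega^2)$ and $\beta\sim1/(4\omega)$. In the limit, \eqref{line} gives $a^8=-64$ and $\kappa a^4=-224$. With $N=1-t^2$ we have $\Phi=a^2N$ and $\theta=(N^2-16N+8)/(4\sqrt7N)$. Use the coordinates
\[x_{1,2}=u\pm v,\qquad x_{3,4}=au+n_3\pm n_1,\qquad n_2=Q-Q|_{\ell}(u,v),\]
so that $|D|=4$. To first order in $1/\omega$ only $n_1$ varies. In the chart $(u,v)=(1,t)$,
\[\mathbf n_1=\frac{at}{4},\qquad h_2=\frac{\sqrt{\kappa}\,a^2}{2\sqrt7}(N^2-16N+8),\qquad h_3=\frac{128}{a}(7N^2-8).\]
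Then \eqref{J} yields
\[|J_{\infty}|=\frac{7\sqrt7}{2}\,\Big|\sum_{N^2-16N+8=0}\Res\frac{N^2\,dN}{(N^2-16N+8)(7N^2-8)}\Big|=\frac{7\sqrt7}{2}\cdot\frac1{80}=\frac{7\sqrt7}{160}.\]

\textbf{Step 4: The line $\ell_0$.} At $\omega=0$ we take $\sigma=i$ and have $k^2=-12$; after rescaling $x_1$, $\kappa=28$. The line lies in $Q=0$, and to first order only $Q$ varies, by $\sqrt{28}\,\Phi\,\theta'$ with
\[\theta'=-\tfrac{1}{2\sqrt7}\big((1+i)r-2k+(1-i)r^{-1}\big).\]
Since $k^2=-12$, the four zeroes $t=\pm1,\pm\beta^{-1}$ of $\Phi$ are equianharmonic. The four eighth powers $x_i^8$ are linearly independent, so the relation $\sum\xi_i=1$ determines the $\xi_i$ from these points. Hence the tetrahedral group acts on $\ell_0$ through even permutations of the $\xi_i$. Its elements lift to automorphisms preserving $\Omega$, so we may replace $\theta'$ by its average $\bar{\theta}$. This is an invariant function with at most simple poles, at points with stabilizer of order $3$, and so is constant. On the orbit $\{t=0,\infty;\;t^2=\pm\beta^{-1}\}$, the function $r$ takes the values $\beta^{\pm1},\pm1,\pm1$. Thus $r^{\pm1}$ have average $k/6$, and
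\[\bar{\theta}=\frac{5k}{6\sqrt7},\qquad|\bar{\theta}|=\frac5{\sqrt{21}}.\]

Again by uniqueness of the relation, a monomial symmetry of $V_{28}$ (which does not change $|J|$) takes $\ell_0$ to the line $n_1=n_2=n_3=0$ in the coordinates
\[x_j=u+\varrho^jv+\varrho^{2j}n_3\quad(j=1,2,3),\qquad x_4=\sqrt3\,u+n_2,\qquad Q=n_1.\]
Here $|D|=3\sqrt3$. Writing $E=u^3+v^3$, we find $\Phi=\sqrt3\,uE$, $\mathbf n_1=\sqrt{28}\,\bar{\theta}\,\Phi$, and
\[h_2=8\sqrt3\,u\,(27u^6-7E^2),\qquad h_3=24\,v\,(28E^2-27v^6).\]
In the variable $x=u^3/E$,
\[\sum_{h_2=0}\Res\frac{\Phi^3(u\,dv-v\,du)}{h_2h_3}=\frac1{64}\sum_{27x^2=7}\frac{-1}{54x(1-x)(54x-6)}=-\frac{1}{64\cdot240}.\]
So \eqref{J} gives
\[|J_0|=28^2\cdot3\sqrt3\cdot\frac5{\sqrt{21}}\cdot\frac1{64\cdot240}=\frac{7\sqrt7}{64}.\]
Hence $J_0+J_{\infty}\neq0$, and the normal function is not torsion.
\end{proof}

Proposition \ref{ten} settles \#10 and completes the proof of Theorem \ref{main}.

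\end{document}
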